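\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\eps}{\varepsilon}

\begin{document}

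\title{The Galois groups of all discrete Lam\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A06, 12H10}

\begin{abstract}
We determine the difference Galois group of the discrete Lam\'e equation for every elliptic curve, every non-torsion step and all values of the parameters. The group is $\GL_2(\C)$ outside two explicit exceptional families, and both families are non-empty. We also show that, for algebraic data, the Galois group of an elliptic difference system of any rank is the algebraic group generated by the values of its matrix. This extends a theorem of Dreyfus and Roques to all orders and all elliptic potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\C$ be a lattice, with Weierstrass function $\wp$ and invariants $g_2,g_3$, and let $h\in\C$ represent a point of infinite order of $\C/\Lambda$. We write $\equiv$ for congruence modulo $\Lambda$. Our subject is the discrete Lam\'e equation
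\begin{equation}\label{lame}
\Delta_h^2y=(A\wp(z)+B)y,\qquad \Delta_hy(z)=\frac{y(z+h)-y(z)}{h},
\end{equation}
where $A\in\C^\times$ and $B\in\C$. It can be rewritten as
\[
y(z+2h)-2y(z+h)+b(z)y(z)=0,\qquad b=1-h^2(A\wp+B).
\]
We denote the zeros of $b$ modulo $\Lambda$ by $\pm z_0$.

Dreyfus and Roques \cite[Theorem~6.1]{DR} proved that the difference Galois group of \eqref{lame} is $\GL_2(\C)$ when $g_2$, $g_3$, $h$, $A$, $B$ are all algebraic. They first obtain this conclusion when no non-zero multiple of $h$ is congruent to $\ell z_0$ with $|\ell|\le 8$ \cite[Theorem~6.2]{DR}, and then apply a transcendence theorem of Schneider. We remove all of these hypotheses. Let $D_m(x)$ be the determinant of the $m\times m$ tridiagonal matrix with diagonal entries $2$, superdiagonal entries $1$, and subdiagonal entries $b(x+h),\dots,b(x+(m-1)h)$.

\begin{theoA}
The difference Galois group $G$ of \eqref{lame} is different from $\GL_2(\C)$ if and only if, after possibly replacing $z_0$ by $-z_0$, one of the following holds.
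\begin{itemize}
\item[(I)] $z_0\equiv Nh$ for an integer $N\ge3$, and $D_{N-1}(h)=0$.
\item[(H)] $2z_0\equiv Nh$ for an integer $N\ge2$, $z_0\notin\Z h+\Lambda$, $D_N(-z_0)=0$, and one of the explicit functions \eqref{pschi} satisfies the conditions \eqref{condH}.
\end{itemize}
In case {\rm(I)}, $G$ is commutative and is given by Theorem~{\rm\ref{thI}}. In case {\rm(H)}, $G$ is conjugate to the group of all diagonal matrices or to the group of all monomial matrices in $\GL_2(\C)$. Case {\rm(I)} occurs for every $(\Lambda,h)$, and both groups of case {\rm(H)} occur for some $(\Lambda,h)$.
\end{theoA}

For instance, for every $\Lambda$ and $h$, the group is commutative when
\[
A=\frac{4}{h^2(\wp(3h)-\wp(2h))},\qquad B=h^{-2}-A\wp(3h).
\]
The two cases are reminiscent of the integer and half-integer values of the index in the differential Lam\'e equation. Case (H) imposes two conditions on $(\Lambda,h)$ itself, so it is not obvious that it ever holds. We construct an example with $N=5$.

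Our second result concerns arbitrary orders.

\begin{theoB}
Let $n\ge2$ and let $f$ be a non-constant $\Lambda$-periodic elliptic function. The difference Galois group of $\Delta_h^ny=fy$ is $\GL_n(\C)$ in each of the following cases:
\begin{itemize}
\item[(a)] $g_2,g_3,h\in\Qb$ and $f\in\Qb(\wp,\wp')$;
\item[(b)] $f=A\wp+B$, and the zeros $\pm z_0$ of $(-1)^n-h^nf$ satisfy $2z_0\not\equiv Nh$ for every integer $N\ne0$.
\end{itemize}
\end{theoB}

Part (a) comes from a statement about arbitrary systems (Theorem~\ref{thcoef}), which also removes the genericity hypothesis from the second family of examples in \cite{DR}. For $n\geq3$, we do not classify the parameters excluded in (b). As in \cite{DR}, the base field consists throughout of the meromorphic functions that are periodic under some sublattice of $\Lambda$.

The methods of \cite{DR} were applied to differential transcendence in \cite{ADR}. Combot \cite{Combot} gave an algorithm for the hyperexponential solutions of a given elliptic difference equation, and Rains \cite{Rains} studies such equations by means of vector bundles. A different, finite-gap, discretization of Lam\'e's operator appears in \cite{KZ}. Felder and Varchenko \cite{FV} proved that its Galois group, defined analytically, is commutative for generic eigenvalue. We know of no earlier determination of the groups of \eqref{lame} beyond \cite{DR}. Several of our tools have precedents. Lemma~\ref{lines} is a higher rank form of \cite[Proposition~4.5]{DR}. The analysis along an orbit follows the idea of van Hoeij's valuation growth \cite{vH}. The matrix $T$ of Section~\ref{sec3} plays the part of the product of two solutions in Hermite's method \cite[Chapter~XXIII]{WW}. Finally, Theorem~\ref{thcoef} is the elliptic counterpart of a recent criterion of Feng over $C(x)$ \cite[Section~2]{Feng}, and it uses Chevalley's theorem in the same way.

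Section~\ref{sec2} recalls the Galois theory that we need and proves four lemmas on systems. Section~\ref{sec3} gathers the computations specific to the Lam\'e equation. Cases (I) and (H) are the subjects of Sections~\ref{sec4} and~\ref{sec5}. In Section~\ref{sec6} we prove Theorems A and B.

\section{Difference Galois theory: background and local tools}\label{sec2}

\subsection{The base field and the Galois group}

For a lattice $\Lambda'$, let $K_{\Lambda'}$ be the field of $\Lambda'$-periodic meromorphic functions. We set $K=\bigcup_{m\ge1}K_{m\Lambda}$ and $\phi f(z)=f(z+h)$. An \emph{orbit} is a set $x+\Z h$. Orbits inject into each $\C/m\Lambda$, so an element of $K^\times$ has finitely many zeros and poles on each orbit. In particular, if $f\in K^\times$ and $\phi f=cf$ with $c\in\C$, then $f$ is constant and $c=1$. A \emph{coboundary} is an element $\phi(f)/f$ with $f\in K^\times$.

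Let $\cA\in\GL_n(K)$, and let $G\subset\GL_n(\C)$ be the difference Galois group of $\phi Y=\cA Y$ over $K$. A point is \emph{singular} if it is a pole of $\cA$ or of $\cA^{-1}$. A subspace $W\subset K^n$ is \emph{invariant} if $\cA W=\phi(W)$. We use the following standard facts; see \cite[Chapter~1]{vdPS} and \cite[Theorem~2.4 and Corollary~2.7]{DR}.
\begin{itemize}
\item[(G1)] The group $G/G^\circ$ is cyclic, and there is $P\in\GL_n(K)$ such that $\cB=\phi(P)\cA P^{-1}$ belongs to $G(K)$. A change of this form does not alter the Galois group.
\item[(G2)] If $\cA\in H(K)$ for an algebraic group $H\subset \GL_n(\C)$, then $G$ can be realized as a subgroup of $H$ in such a way that a character $\rho$ of $H$ is trivial on $G$ if and only if $\rho(\cA)$ is a coboundary.
\item[(G3)] The $G$-stable subspaces of $\C^n$ correspond bijectively to the invariant subspaces of $K^n$. The correspondence preserves dimensions and inclusions.
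\end{itemize}
For $s\in\C^\times$, we consider the finite-dimensional $\C$-vector space
\[
E_s=\{T\in\operatorname{M}_n(K)\mid \phi(T)\cA=s\cA T\}.
\]
If $\cA\in\GL_n(K_\Lambda)$, the translations by $\Lambda$ permute the invariant subspaces, and they act on $E_s$ through a finite quotient of $\Lambda$. By Galois descent, a subspace of $K^n$ stable under these translations is defined over $K_\Lambda$.

\begin{Lemma}\label{exT}
If $G^\circ$ commutes with a non-scalar matrix, then some $E_s$ contains a non-zero matrix of trace zero.
\end{Lemma}

\begin{proof}
The cyclic group $G/G^\circ$ acts by conjugation on the non-zero space of traceless matrices commuting with $G^\circ$. Let $J$ be an eigenvector. The matrix $\cB$ of (G1) lies in one component of $G$, so $J\cB=s\cB J$ for some $s\in\C^\times$. Then $P^{-1}JP\in E_s$.
\end{proof}

\subsection{Invariant lines and singular orbits}

The order of a vector at a point is the minimum of the orders of its coordinates.

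\begin{Lemma}\label{lines}
Let $\Lambda'\subset\Lambda$ be a sublattice, let $\cA\in\GL_n(K_{\Lambda'})$, and let $v\in K_{\Lambda'}^n$ span an invariant line. Put
\[
\nu_x=\ord_x(\cA v)-\ord_x(v),\qquad d=-\sum_{x\in\C/\Lambda'}\ord_x(v).
\]
Then $d\ge0$, and if $d=0$ the line is spanned by a constant vector. Moreover,
\[
\sum_{x\in\C/\Lambda'}\nu_x=0,\qquad \sum_{x\in\C/\Lambda'}\nu_x\,x=dh \mod\Lambda'.
\]
If $\cA$ and $\cA^{-1}$ have poles of order at most $\mu\geq0$ and $\mu'\geq0$ at $x$, then $-\mu\le\nu_x\le\mu'$.
\end{Lemma}

\begin{proof}
Let $\divi v=\sum\ord_x(v)[x]$. Each non-zero coordinate $v_i$ satisfies $\divi v_i\ge\divi v$, so $d\ge0$. If $d=0$, these inequalities are equalities, and the non-zero coordinates are proportional over $\C$. Now write $\cA v=g\,\phi(v)$ with $g\in K_{\Lambda'}^\times$. Then
\[
\sum\nu_x[x]=\divi g+\divi\phi(v)-\divi v .
\]
The divisor of $\phi(v)$ is the translate by $-h$ of that of $v$, which has degree $-d$. The two formulas therefore follow from Abel's theorem for $g$. The last assertion is clear.
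\end{proof}

Let $\cO=\C[[\eps]]$. For $x\in\C$, let $\widehat\cA_x(\eps)$ be $\cA(x+\eps)$ multiplied by the power of $\eps$ that makes it holomorphic and non-zero at $\eps=0$. We call the orbit $x+\Z h$ \emph{reduced} if
\[
\widehat\cA_{x+mh}(0)\,\widehat\cA_{x+(m-1)h}(0)\cdots\widehat\cA_{x-mh}(0)\ne0\quad\text{for all large }m .
\]

\begin{Lemma}\label{reg}
Let $T\in E_s$.
\begin{enumerate}
\item[(i)] If none of $x-h,x-2h,\dots$ is singular, or if none of $x,x+h,\dots$ is singular, then $T$ is holomorphic at $x$. In particular, $T$ has no pole on an orbit with at most one singular point.
\item[(ii)] If $n=2$, then $T$ has no pole on a reduced orbit.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $T(z+h)=s\cA(z)T(z)\cA(z)^{-1}$. A pole at $x$ would thus produce infinitely many poles on the orbit.

(ii) Choose the base point $x$ and $m>0$ so that the singular points of the orbit are among $x,\dots,x+(m-1)h$. Put $T_0=T(x+\eps)$ and $L_j=(\widehat\cA_{x+(j-1)h}\cdots\widehat\cA_x)^{-1}\cO^2$. Then $L_0\subset L_1\subset\dots\subset L_m$, and $T$ is holomorphic at $x+jh$ if and only if $T_0L_j\subset L_j$. By (i), this holds for $j=0$ and $j=m$. Since the orbit is reduced, the matrix defining $L_m$ has an entry in $\cO^\times$, so $L_m/L_0$ is a cyclic $\cO$-module. Each $L_j$ is therefore of the form $L_0+\eps^iL_m$, and so is stable under $T_0$.
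\end{proof}

\begin{Lemma}\label{cochar}
Suppose that $G^\circ$ is reductive and that $x$ is the only singular point of its orbit. If $\cA(x+\eps)$ has elementary divisors $\eps^{\mu_1},\dots,\eps^{\mu_n}$ over $\cO$, then $G$ has a one-parameter subgroup with weights $\mu_1,\dots,\mu_n$.
\end{Lemma}

\begin{proof}
Take $P$ and $\cB$ as in (G1), and take $m$ so large that $P$ is holomorphic and invertible at $x\pm mh$. The matrix
\[
X=\cB(x+(m-1)h+\eps)\cdots\cB(x-mh+\eps)
\]
lies in $\GL_n(\cO)\cA(x+\eps)\GL_n(\cO)$. It also lies in $G(\C((\eps)))=G(\C)\,G^\circ(\C((\eps)))$. By the Cartan decomposition \cite{IM}, we have $X\in G(\cO)\mu(\eps)G(\cO)$ for a one-parameter subgroup $\mu$ of $G^\circ$. It remains to compare elementary divisors.
\end{proof}

\section{Elliptic functions and tridiagonal determinants}\label{sec3}

From here to the end of Section~\ref{sec62}, we study the equation
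\begin{equation}\label{eq}
\phi^2y+a\phi y+by=0,\qquad a\in\C^\times,\quad b=\alpha(\wp-\wp(z_0)),\quad\alpha\in\C^\times,\quad z_0\notin\Lambda,
\end{equation}
whose matrix is $\cA=\left(\begin{smallmatrix}0&1\\-b&-a\end{smallmatrix}\right)$. Equation \eqref{lame} is the case $a=-2$. We write $e_1,e_2$ for the standard basis.

\subsection{The determinant}

\begin{Lemma}\label{det}
We have $\det G=\C^\times$.
\end{Lemma}

\begin{proof}
By (G2), we must show that $b^m$ is not a coboundary for $m\ge1$. Suppose that $b^m=\phi(f)/f$ with $f\in K_{\Lambda'}^\times$ and $\Lambda'\subset\Lambda$. Then $\ord_{x+h}f-\ord_xf=m\ord_xb$ for all $x$. Summing over the orbit of $0$ shows that $z_0\equiv\pm Nh$ for some $N\ge1$. It follows that, for $\lambda\in\Lambda$, the order of $f$ at $\lambda+jh$ is $m$ if $-N<j\le0$ and $-m$ if $0<j\le N$, and that $f$ has no other zero or pole. The sum of the points of its divisor on $\C/\Lambda'$ is then $\equiv-m[\Lambda:\Lambda']N^2h\not\equiv0$. This contradicts Abel's theorem.
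\end{proof}

\subsection{Tridiagonal determinants}

Given $x\in\C$, put $b_j=b(x+jh)$ and define $D_j=D_j(x)$ by
\[
D_0=1,\qquad D_1=-a,\qquad D_{j+1}=-aD_j-b_jD_{j-1}.
\]
For $a=-2$ these are the determinants of the introduction. The determinant $D_m$ does not change when the list $b_1,\dots,b_{m-1}$ is reversed. Since $b$ is even, $z_0\equiv Nh$ implies
\begin{equation}\label{rev}
D_{N-1}(-Nh)=D_{N-1}(h).
\end{equation}
The column vectors $Y_j=Y_j(x)=(D_{j-1},D_j)^{\mathsf t}$ satisfy $\cA(x+jh)Y_j=Y_{j+1}$. Whenever it makes sense, we put
\[
w_j=b_1\cdots b_{j-1},\qquad c_j=c_j(x)=\frac{D_{j-1}D_j}{w_j}.
\]
Note that $c_1=-a\ne0$.

\begin{Lemma}\label{sym}
Suppose that $2z_0\equiv Nh$ with $N\geq 1$, that $z_0\notin\Z h+\Lambda$ and that $D_N(-z_0)=0$. Then $N\ge2$ and $c_j(-z_0)=c_{N-j}(-z_0)$ for $1\le j\le N-1$.
\end{Lemma}

\begin{proof}
We have $N\geq2$ because $D_1\ne0$. The numbers $b_1,\dots,b_{N-1}$ are finite and non-zero, so $Y_N\neq0$ and $D_{N-1}\ne0$. They also satisfy $b_j=b_{N-j}$. It follows that the sequence $y_j=w_jD_{N-j}$, $1\le j\le N$, satisfies $y_2=-ay_1$ and $y_{j+1}=-ay_j-b_{j-1}y_{j-1}$. Hence $w_jD_{N-j}=D_{N-1}D_{j-1}$, and $c_j=D_jD_{N-j}/D_{N-1}$.
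\end{proof}

\subsection{The equation for $T$}

Let $s=\pm1$. For $p\in K$, set
\begin{equation}\label{qR}
q=\frac{p+s\phi^{-1}(p)}a,\qquad R_s(p)=\phi(b)\phi^2(q)-bq+a\big(p-s\phi(p)\big).
\end{equation}
Comparing the entries of $\phi(T)\cA$ and $s\cA T$ shows that the traceless elements of $E_s$ are exactly the matrices
\begin{equation}\label{T}
T=\begin{pmatrix}p&q\\-sb\phi(q)&-p\end{pmatrix}\qquad\text{with}\quad R_s(p)=0.
\end{equation}
Two identities follow directly from \eqref{qR}. First, $\delta=p^2-sbq\phi(q)$, which is $-\det T$, satisfies
\begin{equation}\label{delta}
\phi(\delta)-\delta=-s\phi(q)R_s(p).
\end{equation}
Second, replacing $p$ by $\check p(z)=p(-z)$ replaces $q(z)$ by $sq(h-z)$, and
\begin{equation}\label{mirror}
R_s(\check p)(z)=-sR_s(p)(-h-z).
\end{equation}

\begin{Lemma}\label{poles}
Let $T\in E_s$ be traceless.
\begin{enumerate}
\item[(i)] If $T$ is entire, then $T=0$.
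\item[(ii)] Let $x$ be a simple zero of $b$. If $T$ is holomorphic at $x$, then it has at most a simple pole at $x+h$, and the image of the residue lies in $\C(1,-a)^{\mathsf t}$. If $T$ is holomorphic at $x+h$, then it has at most a simple pole at $x$, and the image of the residue lies in $\C e_1$. In both cases the residue belongs to a one-dimensional space that does not depend on $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) An entire $T$ is constant. Since $R_s(p)$ has no pole at $0$, we get $q=0$. Then \eqref{qR} gives $(1+s)p=(1-s)p=0$.

(ii) Use $\phi(T)=s\cA T\operatorname{adj}(\cA)/b$ and $T=s\operatorname{adj}(\cA)\phi(T)\cA/b$. The images of $\cA(x)$ and $\operatorname{adj}\cA(x)$ are the two lines in the statement. The traceless matrices with image in a given line form a one-dimensional space.
\end{proof}

\begin{Lemma}\label{res}
Let $x\in\C$ and $m\ge2$. Suppose that $b_j$ is finite for all $j\ge0$, that $b_1\cdots b_{m-1}\ne0$ and that $b_m=D_m=0$. Let $p\in K$ have at most a simple pole at $x+jh$, with residue $s^jc_j$, for $1\le j\le m-1$, and let $p$ be holomorphic at $x+jh$ for every other $j\ge-1$. Then $R_s(p)$ is holomorphic at $x+jh$ for all $j\ge0$.
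\end{Lemma}

\begin{proof}
Let $P_j$ and $Q_j$ be the residues of $p$ and $q$ at $x+jh$, and put $D_{-1}=0$. The recurrence gives $Q_j=-s^jD_{j-1}^2/w_j$ for $1\le j\le m$, and $Q_j=0$ for the other $j\geq0$. At $x+jh$, the function $R_s(p)$ has at most a simple pole, with residue
\[
b_{j+1}Q_{j+2}-b_jQ_j+a(P_j-sP_{j+1}).
\]
For $j\ge m$, every term vanishes. For $0\le j<m$, this residue equals
\[
-\frac{s^j}{w_{j+1}}(D_{j+1}-b_jD_{j-1})(D_{j+1}+aD_j+b_jD_{j-1})=0.\qedhere
\]
\end{proof}

\section{Reducibility: the integer case}\label{sec4}

For equation \eqref{eq}, condition (I) reads as in Theorem~A: up to the sign of $z_0$, we have $z_0\equiv Nh$ and $D_{N-1}(h)=0$. Since $D_0$ and $D_1$ are non-zero, the inequality $N\geq3$ is automatic when $N\ge1$.

\begin{Proposition}\label{red}
If there is an invariant line defined over $K_\Lambda$, then {\rm(I)} holds.
\end{Proposition}

\begin{proof}
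Apply Lemma~\ref{lines} with $\Lambda'=\Lambda$. No constant line is invariant, because $b$ is not constant. Hence $d\ge1$, and $\sum\nu_xx$ is not a torsion point. The singular points are $0$ and $\pm z_0$, so $2z_0\not\equiv0$. We have $\nu_0\in\{-2,-1,0\}$, $\nu_{\pm z_0}\in\{0,1\}$ and $\sum\nu_x=0$. Up to the sign of $z_0$, the only possibility is
\[
\nu_0=-1,\qquad\nu_{z_0}=1,\qquad\nu_{-z_0}=0,\qquad z_0\equiv Nh\quad\text{with }N=d.
\]
The line defines a holomorphic map $\bar v:\C/\Lambda\to\mathbb P^1(\C)$. Since $\nu_{-z_0}=0$, the value $\bar v((1-N)h)$ is the image of $\cA(-z_0)$, which is spanned by $Y_1(-Nh)$. The points $(1-N)h,\dots,-h$ are not singular, so $\bar v(0)$ is spanned by $Y_N(-Nh)$. Finally, $\nu_0\neq-2$ forces the first coordinate of $\bar v(0)$ to vanish. Thus $D_{N-1}(-Nh)=0$, and we conclude by \eqref{rev}.
\end{proof}

Conversely, under (I) the equation factors explicitly. Let $\zeta$ be the Weierstrass zeta function of $\Lambda$.

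\begin{Theorem}\label{thI}
Assume {\rm(I)}. Put
\[
p(z)=\kappa+\sum_{j=1}^{N-2}c_j(h)\big(\zeta(z-(j+1)h)-\zeta(z+(j+1)h)\big),
\]
where the constant $\kappa$ is chosen so that $p(0)+p(h)=0$, and put $q=(p+\phi^{-1}p)/a$. Then $\delta=p^2-bq\phi(q)$ is constant, and the following hold.
\begin{enumerate}
\item[$1.$] If $\delta=0$, then $G$ is conjugate to $\left\{\left(\begin{smallmatrix}g&t\\0&g\end{smallmatrix}\right)\mid g\in\C^\times,\ t\in\C\right\}$.
\item[$2.$] If $\delta\ne0$, put $u_\pm=(\pm\sqrt\delta-p)/q$. Then $G$ is conjugate to
\[
\big\{\diag(g_+,g_-)\mid g_+^mg_-^{m'}=1\text{ whenever }u_+^mu_-^{m'}\text{ is a coboundary}\big\}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The function $p$ is even and elliptic. We have $q(0)=0$, and $q\ne0$ because $q$ has a pole at $2h$. We claim that $R=R_1(p)$ is zero. Its poles lie in $\Z h+\Lambda$. Lemma~\ref{res}, with $x=h$ and $m=N-1$, shows that it has none at $jh$ for $j\ge1$. By \eqref{mirror} we have $R(-h-z)=-R(z)$, so it has none for $j\le-2$ either. Since $q(0)=0$, it has at most a simple pole at $0$. By the same symmetry it has at most a simple pole at $-h$, with the same residue. The residue theorem shows that $R$ is entire, hence constant, and the symmetry gives $R=0$.

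Thus \eqref{T} defines a non-zero element $T\in E_1$, and $\delta$ is constant by \eqref{delta}. The eigenlines of $T$ are invariant. If $\delta\ne0$, they are spanned by the vectors $(1,u_\pm)^{\mathsf t}$, and $\cA(1,u_\pm)^{\mathsf t}=u_\pm(1,\phi u_\pm)^{\mathsf t}$. The system is then equivalent to the one with matrix $\diag(u_+,u_-)$, and assertion 2 follows from (G2).

Suppose now that $\delta=0$. Then $T=Q^{-1}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)Q$ with $Q\in\GL_2(K)$, and $\phi(Q)\cA Q^{-1}$ commutes with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By (G2), $G$ is contained in the group of assertion 1. By Lemma~\ref{det}, either $G$ is that group or $G=\C^\times I_2$.

Assume that $G=\C^\times I_2$. By (G1), the traceless elements of $E_1$ form the Lie algebra $\mathfrak e=P^{-1}\mathfrak{sl}_2(\C)P$. A translation by an element of $\Lambda$ is an automorphism of finite order of $\mathfrak e$. It fixes the non-zero nilpotent element $T$, so it is the identity. Hence all elements of $\mathfrak e$ are $\Lambda$-periodic. By Lemma~\ref{reg}(i), they are holomorphic outside the classes of $jh$, $-N<j\le N$. By Lemma~\ref{poles}(ii), their polar parts at $(1-N)h$ and at $Nh$ each lie in a one-dimensional space. So some non-zero element of the three-dimensional space $\mathfrak e$ is holomorphic at both points. Since $jh$ is not singular for $0<|j|<N$, this element is entire. This contradicts Lemma~\ref{poles}(i).
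\end{proof}

In assertion 2, the pairs $(m,m')$ in question form a group of rank at most one, by Lemma~\ref{det}. Finding them is a problem about equations of order one.

\section{Imprimitivity: the half-integer case}\label{sec5}

Let $\Diag\subset\Mon\subset\GL_2(\C)$ be the groups of diagonal and of monomial matrices. We say that $f$ has \emph{multiplier} $\chi$ if $f(z+\lambda)=\chi(\lambda)f(z)$ for all $\lambda\in\Lambda$. For a non-trivial character $\chi:\Lambda\to\{\pm1\}$, let $\Phi_\chi$ be the odd function with multiplier $\chi$ that has simple poles on $\Lambda$, no other poles, and residue $1$ at $0$. These three functions are square roots of $\wp-\wp(\omega)$, where $\omega$ runs over the half-periods. For the trivial character we put $\Phi_1=\zeta$.

Suppose that $2z_0\equiv Nh$ with $N\ge2$, that $z_0\notin\Z h+\Lambda$ and that $D_N(-z_0)=0$. For $s=\pm1$ and $\chi:\Lambda\to\{\pm1\}$, put
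\begin{equation}\label{pschi}
p_{s,\chi}(z)=\sum_{j=1}^{N-1}s^jc_j(-z_0)\,\Phi_\chi(z+z_0-jh).
\end{equation}
We say that (H) holds with sign $s$ if, in addition, there is $\chi$ such that
\begin{equation}\label{condH}
s^N\chi(2z_0-Nh)=-1,\qquad p_{s,\chi}(h)+s\,p_{s,\chi}(0)=0,\qquad p_{s,\chi}'(h)=0 .
\end{equation}
The first of these conditions only selects the admissible pairs $(s,\chi)$. By Lemma~\ref{sym}, it implies that $p_{s,\chi}$ is even and has multiplier $\chi$. (If $\chi=1$, then $s=-1$ and $N$ is odd, so the coefficients in \eqref{pschi} have sum zero.)

\begin{Theorem}\label{thH}
Assume that {\rm(I)} does not hold, and let $s\in\C^\times$. Then $E_s$ contains a non-zero traceless matrix if and only if $s=\pm1$ and, up to the sign of $z_0$, {\rm(H)} holds with sign $s$. In that case $G$ is conjugate to $\Diag$ if $s=1$, and to $\Mon$ if $s=-1$.
\end{Theorem}

\begin{proof}
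\emph{Necessity.} Let $T\in E_s$ be non-zero and traceless. We may choose $T$ to be an eigenvector of the translations by $\Lambda$, with multiplier $\chi$ say. If $\det T=0$, then $\ker T$ is an invariant line defined over $K_\Lambda$, which Proposition~\ref{red} excludes. So $\det T\ne0$. From $\phi(\det T)=s^2\det T$ we deduce that $\det T$ is constant, that $s^2=1$ and that $\chi^2=1$. If $s=1$ and $\chi=1$, the eigenlines of $T$ are invariant and defined over $K_\Lambda$, which is again excluded. Thus $(s,\chi)\ne(1,1)$.

By Lemmas~\ref{poles}(i) and \ref{reg}(ii), some orbit is not reduced. At a singular point $x$, the matrix $\widehat\cA_x(0)$ has rank one. If $x\in\Lambda$, its kernel and image are both $\C e_2$. If $x\equiv\pm z_0$, its kernel is $\C e_1$ and its image is $\C(1,-a)^{\mathsf t}$. A non-reduced orbit therefore has two consecutive singular points such that the matrices in between carry the image at the first into the kernel at the second.

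Suppose that $z_0\equiv Nh$ with $N\ge1$. For the pair $(-Nh,0)$, the condition means that $D_{N-1}(-Nh)=0$. For the pair $(0,Nh)$, it means that $D_{N-1}(h)=0$. By \eqref{rev}, both give (I). Hence $z_0\notin\Z h+\Lambda$, and the two singular points are zeros of $b$. Up to the sign of $z_0$, we get $2z_0\equiv Nh$ with $N\ge1$, and $Y_N(-z_0)\in\C e_1$. The latter means that $D_N(-z_0)=0$, and then $N\ge2$.

Put $x_j=-z_0+jh$. By Lemma~\ref{reg}(i), the poles of $T$ are among the classes of $x_1,\dots,x_N$. Apply Lemma~\ref{poles}(ii) at $x_0$, and then the relation $\phi(T)=s\cA T\cA^{-1}$ at $x_1,\dots,x_{N-1}$. We find that these poles are at most simple and that, for some $\gamma\in\C$,
\[
\operatorname{Res}_{x_j}T=\frac{\gamma s^j}{w_j}\,Y_j\cdot(D_j,\,-D_{j-1})\qquad(1\le j\le N).
\]
If $\gamma=0$, then $T$ is entire, hence zero. So the traceless elements of $E_s$ with multiplier $\chi$ form a line, and we may take $\gamma=1$. Write $T$ in the form \eqref{T}. The residue of $p$ at $x_j$ is $s^jc_j$, which vanishes for $j=N$. By \eqref{mirror}, $\check p$ gives an element of the same line, so $p$ is even or odd.

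The matrix $T$ is holomorphic on $\Z h$. Its lower left entry shows that $q$ vanishes to order at least two at $h$. The equation $R_s(p)=0$ shows the same at $0$. Hence $p(0)^2=-\det T\ne0$, and $p$ is even. Its residues at $x_1$ and at $-x_1=x_{N-1}+(2z_0-Nh)$ are thus opposite. Since $c_{N-1}=c_1\neq0$, this gives the first condition in \eqref{condH}.

The function $p-p_{s,\chi}$ is then entire with multiplier $\chi$. It is zero if $\chi\ne1$. If $\chi=1$ it is constant, and $s=-1$. In both cases, the equalities $q(h)=q'(h)=0$ are the last two conditions in \eqref{condH}.

\emph{Sufficiency.} Assume (H) and take $p=p_{s,\chi}$. Then $q$ vanishes to order at least two at $h$, and also at $0$ because $q(h-z)=sq(z)$. So $R_s(p)$ has no pole in $\Z h+\Lambda$. By Lemma~\ref{res}, it has none at $x_j$ for $j\ge0$. By \eqref{mirror}, it has none at $x_j$ for $j<0$, because $-h-x_j\equiv x_{N-1-j}$. Thus $R_s(p)$ is entire with multiplier $\chi$. If $\chi\ne1$, it is zero. If $\chi=1$, it is constant and $s=-1$. Adding a constant $\kappa$ to $p$ then leaves $q$ unchanged and adds $2a\kappa$ to $R_s(p)$, so we can make $R_s(p)$ vanish. In both cases \eqref{T} gives a non-zero traceless element of $E_s$.

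\emph{The group.} Take $T$ as in the first part. After scaling, $T=Q^{-1}JQ$ with $J=\diag(1,-1)$ and $Q\in\GL_2(K)$. The matrix $\cA'=\phi(Q)\cA Q^{-1}$ satisfies $J\cA'=s\cA'J$. It is therefore diagonal if $s=1$ and antidiagonal if $s=-1$. By (G2), we may assume that $G\subset\Diag$ or $G\subset\Mon$ respectively, so $G^\circ$ is a torus. The point $0$ is the only singular point of its orbit, and $\cA(\eps)$ has elementary divisors $\eps^{-2}$ and $1$. By Lemma~\ref{cochar}, $G$ contains $\diag(\C^\times,1)$ or $\diag(1,\C^\times)$.

Let $s=-1$. The character $\Mon\to\Mon/\Diag=\{\pm1\}$ takes the value $-1$ on $\cA'$, and $-1$ is not a coboundary. So $G$ contains an antidiagonal matrix, and $G=\Mon$.

Let $s=1$. Write the eigenlines of $T$ as $K(1,u_\pm)^{\mathsf t}$, so that we may take $\cA'=\diag(u_+,u_-)$. Since $\chi\ne1$, some translation by an element of $\Lambda$ exchanges $u_+$ and $u_-$. The group of pairs $(m,m')$ such that $u_+^mu_-^{m'}$ is a coboundary is therefore stable under the exchange of $m$ and $m'$. By the above, it is also contained in a coordinate axis. So it is zero, and $G=\Diag$.
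\end{proof}

\section{Applications}\label{sec6}

\subsection{The discrete Lam\'e equation}

\begin{Theorem}\label{main}
The difference Galois group of \eqref{eq} is given by Theorem~{\rm\ref{thI}} if {\rm(I)} holds and by Theorem~{\rm\ref{thH}} if {\rm(H)} holds. In all other cases it is $\GL_2(\C)$.
\end{Theorem}

\begin{proof}
Assume that neither condition holds. If $G^\circ$ were a torus, it would commute with a non-scalar matrix, contradicting Lemma~\ref{exT} and Theorem~\ref{thH}. If $G^\circ$ were solvable but not a torus, then $G$ would stabilize exactly one line, namely the line fixed by its unipotent radical. By (G3), there would be exactly one invariant line. This line would be stable under the translations by $\Lambda$, contradicting Proposition~\ref{red}. So $G^\circ$ is not solvable, and it contains $\SL_2(\C)$. We conclude by Lemma~\ref{det}.
\end{proof}

\begin{Corollary}\label{count}
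For fixed $\Lambda$ and $h$, the set of pairs $(A,B)\in\C^\times\times\C$ for which the group of \eqref{lame} is not $\GL_2(\C)$ is countable. Infinitely many of these pairs satisfy {\rm(I)}.
\end{Corollary}

\begin{proof}
Only countably many values of $z_0$ can satisfy (I) or (H). For each of them, the relevant determinant is a polynomial in $\alpha$ with non-zero constant term. If $z_0=Nh$ with $N\ge3$ odd, then $D_{N-1}(h)$ has degree $(N-1)/2$ in $\alpha$, with leading term $\pm b(2h)b(4h)\cdots b((N-1)h)$. It therefore has a non-zero root.
\end{proof}

\subsection{An imprimitive discrete Lam\'e equation}\label{sec62}

The next result completes the proof of Theorem~A.

\begin{Proposition}\label{example}
Each of $\Mon$ and $\Diag$ is the Galois group of an equation \eqref{lame} satisfying {\rm(H)} with $N=5$.
\end{Proposition}

\begin{proof}
\emph{The curve and the step.} Consider the polynomials
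\begin{align*}
f_1&=\xi^2(\xi+\eta^2+2\eta)^2(2\xi-1-\eta)-(\xi+\xi\eta-2\eta)(\xi+\eta^2+2\xi\eta)^2,\\
f_2&=\xi(\xi+\eta^2-2\eta)^2(\xi+\eta^2+2\xi\eta)+\eta^2(\xi+\eta^2+2\eta)(\xi+\eta^2-2\xi\eta)^2,
\end{align*}
and the prime $\ell=229$. At $(\xi,\eta)=(-24,-2)$ we have $f_1=-68800\,\ell$ and $f_2=-7680\,\ell$. Modulo $\ell$, the Jacobian matrix at this point is $\left(\begin{smallmatrix}125&104\\151&12\end{smallmatrix}\right)$, with determinant $-6$. By Hensel's lemma, $f_1$ and $f_2$ have a common zero $(\xi,\eta)\in\Z_\ell^2$, which reduces to $(22876,33203)$ modulo $\ell^2$. Put
\[
k^2=\frac{2\xi-1-\eta}{\xi(\xi+\xi\eta-2\eta)},\qquad
\rho=\frac{\xi+\eta^2-2\eta}{\xi+\eta^2-2\xi\eta},\qquad
w=-\frac{\xi(\xi+\eta^2+2\eta)}{\xi+\eta^2+2\xi\eta}.
\]
All denominators are $\ell$-adic units. Moreover, $k^2$ reduces to $2180$ modulo $\ell^2$, and hence to $119$ modulo $\ell$. The equations $f_1=f_2=0$ say that
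\begin{equation}\label{two}
w^2=\frac1{k^2\xi},\qquad\eta^2w=\xi^2\rho^2 .
\end{equation}

Fix an embedding $\Qb_\ell\subset\C$, and let $t$ be the Jacobi function $\operatorname{cd}$ of modulus $k$ \cite[Chapter~XXII]{WW}. It is even, with $t(0)=1$. There is a lattice $\Lambda=\Z\omega_1+\Z\omega_2$ such that $t^2$ has degree two on $\C/\Lambda$ and
\begin{gather*}
t(z+\omega_1)=-t(z),\qquad t(z+\omega_2/2)=\frac1{k\,t(z)},\\
t(z+z')\,t(z-z')=\frac{t(z)^2+t(z')^2-1-k^2t(z)^2t(z')^2}{1-k^2t(z)^2-k^2t(z')^2+k^2t(z)^2t(z')^2}.
\end{gather*}
Choose $u$ with $t(u)^2=\xi$, and put $h=2u$ and $u'=u+\omega_2/2$. These formulas give
\[
t(h)=\eta,\qquad t(3u)^2=\xi\rho^2,\qquad t(u')^2=w^2 .
\]

\emph{The step has infinite order.} We use the duplication formula
\[
t(2z)=\frac{2t(z)^2-1-k^2t(z)^4}{1-2k^2t(z)^2+k^2t(z)^4}.
\]
It shows that $t(2h)$, $t(4h)$, $t(8h)$ lie in $\Z_\ell$ and reduce modulo $\ell^2$ to $46281$, $45857$, $33377$. Since $45857+33377=346\,\ell$, the sum $t(4h)+t(8h)$ is divisible by $\ell$ but is not zero.

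The elliptic curve $v^2=(1-t^2)(1-k^2t^2)$, with origin $(1,0)$, is uniformized by $\C/(2\Z\omega_1+\Z\omega_2)$. It has good reduction at $\ell$, and $t$ is its quotient map by $\pm1$. Let $H$ and $\Omega=(-1,0)$ be the points corresponding to $h$ and $\omega_1$. They are rational over an unramified extension of $\mathbb Q_\ell$, because $(1-\eta^2)(1-k^2\eta^2)$ is a unit. By the computation above, one of the two points $8H\pm4H-\Omega$ lies in the kernel of reduction, and neither of them is zero. Over an unramified extension of $\mathbb Q_\ell$ with $\ell$ odd, this kernel is torsion-free \cite[IV.6.1 and VII.2.2]{Silverman}. So $H$ has infinite order, and the same holds for $h$ and $u$ modulo $\Lambda$.

\emph{The equation.} Let $\Pi(X)=(X-1)(X-\eta)^2(X-w)$. Its even part is
\[
\Pi_0(X)=X^4+\big(\eta^2+2\eta+(2\eta+1)w\big)X^2+\eta^2w .
\]
By the definition of $w$, this vanishes at $X^2=\xi$. By \eqref{two}, it follows that $\Pi_0=(X^2-\xi)(X^2-\xi\rho^2)$. Put $p=1-\Pi(t)/\Pi_0(t)$. This is an odd rational function of $t$, so $p$ is an even function of $z$ with the same multiplier as $t$. The function $p-1$ vanishes to order two at $0$ and at $\pm h$. Moreover,
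\[
1-p^2=\frac{(t^2-1)(t^2-\eta^2)^2(t^2-w^2)}{\Pi_0(t)^2}.
\]
On $\C/\Lambda$, setting $S=[-3u]+[-u]+[u]+[3u]$, we thus have
\[
\divi(1-p^2)=2[0]+2[h]+2[-h]+[u']+[-u']-2S .
\]

Now take $a=-2$, $s=-1$ and $q=(p-\phi^{-1}p)/a$. The polar divisor of $q$ is at most $S+[5u]$, and $5u$ is indeed a pole, so $q\neq0$. The function $q$ vanishes to order at least two at $0$ and at $h$. It also vanishes at $u'$, since $p(u'-h)=p(\omega_2-u')=p(u')$. As $q^2$ is elliptic, $q$ has as many zeros as poles. Therefore
\[
\divi q=2[0]+2[h]+[u']-S-[5u].
\]
Consequently, the $\Lambda$-periodic function $b=(1-p^2)/(q\,\phi(q))$ has divisor $[5u]+[-5u]-2[0]$. So $b=\alpha(\wp-\wp(z_0))$ with $z_0=5u$ and $\alpha\ne0$, and it defines an equation \eqref{lame}.

By construction $\delta=1$, so \eqref{delta} gives $R_{-1}(p)=0$. Hence $E_{-1}$ contains a non-zero traceless matrix $T$. We have $2z_0=5h$ and $z_0\notin\Z h+\Lambda$, so Theorem~\ref{thH} shows that (H) holds and that $G$ is conjugate to $\Mon$. Finally, keep $b$ and replace $h$ by $h+\omega_1$. The same matrix $T$ now belongs to $E_1$, and the group becomes $\Diag$.
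\end{proof}

\subsection{Equations of arbitrary order}

For $\cA\in\GL_n(K_\Lambda)$, let $G_\cA$ be the Zariski closure of the group generated by the values of $\cA$ at non-singular points. This is the analogue of the coefficient group of \cite[Chapter~3]{vdPS}.

\begin{Theorem}\label{thcoef}
Let $\Gamma\subset\C$ be the group generated by $\Lambda$ and the singular points of $\cA$. If $\Gamma\cap\Z h=\{0\}$, then $G$ is conjugate to $G_\cA$. This is the case whenever $g_2,g_3,h\in\Qb$ and $\cA\in\GL_n(\Qb(\wp,\wp'))$.
\end{Theorem}

\begin{proof}
Take $P$ and $\cB$ as in (G1). By Chevalley's theorem, $G$ is the stabilizer of a line $\C v_0$ in an algebraic representation $\rho$ of $\GL_n(\C)$. The vector $v=\rho(P)^{-1}v_0$ spans a line that is invariant for $\rho(\cA)$. The singular points of $\rho(\cA)$ are among those of $\cA$. So Lemma~\ref{lines}, applied to a suitable sublattice, gives $dh\in\Gamma$, whence $d=0$.

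The line $Kv$ is thus spanned by a constant vector. We may take this vector to be $\rho(P(z_1))^{-1}v_0$, where $z_1$ is a point at which $P$ is holomorphic and invertible. The constant line is stable under all values of $\rho(\cA)$, hence under $G_\cA$. Therefore $P(z_1)G_\cA P(z_1)^{-1}\subset G$. By (G2), $G$ is conjugate to a subgroup of $G_\cA$, so this inclusion is an equality.

If the data are algebraic, every element of $\Gamma$ is a $\Qb$-point of the elliptic curve. Schneider's theorem (\cite{Schneider}, \cite[Theorem~6.2]{Baker}) says that, when $g_2$ and $g_3$ are algebraic, a non-zero algebraic number is not a period and its image under $\wp$ is transcendental. Hence no non-zero multiple of $h$ lies in $\Gamma$.
\end{proof}

The following corollary shows that the hypothesis on the zeros of $a$ in \cite[Theorem~6.3]{DR} is unnecessary.

\begin{Corollary}
Let $b\in\C^\times$, and let $a\in K_\Lambda$ be non-constant, with all its poles at torsion points. The Galois group of $\phi^2y+a\phi y+by=0$ consists of the matrices whose determinant lies in the Zariski closure of $b^{\Z}$.
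\end{Corollary}

\begin{proof}
Theorem~\ref{thcoef} applies, since $\Gamma/\Lambda$ is finite. If $a(z)\ne a(z')$, then $\cA(z)\cA(z')^{-1}$ and $\cA(z')^{-1}\cA(z)$ are non-trivial unipotent matrices, the first lower triangular and the second upper triangular. So $G_\cA$ contains $\SL_2(\C)$. Finally, $\det\cA=b$.
\end{proof}

We turn to Theorem~B. After multiplication by $h^n$, the equation $\Delta_h^ny=fy$ takes the form
\begin{equation}\label{eqn}
\phi^ny+a_{n-1}\phi^{n-1}y+\dots+a_1\phi y+by=0,\qquad a_i\in\C,\quad a_1\ne0,
\end{equation}
with $b=(-1)^n-h^nf$. Our arguments apply to any equation \eqref{eqn} with $b\in K_\Lambda$ non-constant. Its companion matrix is $\cA=C\diag(b,1,\dots,1)$, where $C$ is the companion matrix of $X^n+a_{n-1}X^{n-1}+\dots+a_1X+1$. The first part of the next lemma is well known (compare \cite[Chapter~1]{Katz}).

\begin{Lemma}\label{group}
\leavevmode
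\begin{enumerate}
\item[(i)] Let $H\subset\GL_n(\C)$ be an algebraic group such that $H^\circ$ is irreducible and has a one-parameter subgroup with weights $\mu,0,\dots,0$, where $\mu\ne0$. Then $H=\GL_n(\C)$.
\item[(ii)] For equation \eqref{eqn}, we have $G_\cA=\GL_n(\C)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may assume that the Lie algebra $\mathfrak h$ contains $e_1e_1^{\mathsf t}$. The adjoint action of this element splits $\mathfrak h$ into a block diagonal part and two spaces $Ue_1^{\mathsf t}$ and $e_1(U')^{\mathsf t}$, where $U$ and $U'$ are subspaces of $V=\langle e_2,\dots,e_n\rangle$. The subspace $\C e_1+U$ is stable under $\mathfrak h$, so $U=V$. By transposition, $U'=V$. These matrices generate $\mathfrak{gl}_n$.

(ii) The group $H=G_\cA$ is generated, as an algebraic group, by $C$ and $\diag(\C^\times,1,\dots,1)$. A stable subspace therefore contains $e_1$ or is contained in $V$. Since $e_1$ is a cyclic vector for both $C$ and $C^{\mathsf t}$, the group $H$ is irreducible. So $H^\circ$ is completely reducible.

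Suppose that $H^\circ$ is reducible. Since $C$ generates $H/H^\circ$, there is a non-scalar matrix $J$ that commutes with $H^\circ$ and satisfies $JC=sCJ$ for some $s\in\C^\times$. We have $Je_1=\mu e_1$ for some $\mu$, and so $JC^je_1=s^j\mu\,C^je_1$ for all $j$. As $J$ is not scalar, $\mu\ne0$ and $s\ne1$. Then $J$ is invertible and $C$ is conjugate to $sC$. Since $a_1\ne0$, comparing characteristic polynomials gives $s^n=s^{n-1}=1$, a contradiction. So $H^\circ$ is irreducible, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Case (a) follows from Theorem~\ref{thcoef} and Lemma~\ref{group}(ii).

In case (b), we have $z_0\notin\Z h+\Lambda$, and each orbit contains at most one singular point. Let $W$ be an invariant subspace of dimension $r\geq1$ defined over $K_\Lambda$. Apply Lemma~\ref{lines} to the matrix $\bigwedge^r\cA$ and the line $\bigwedge^rW$. The factorization of $\cA$ shows that $\nu_x$ lies between $0$ and $\ord_xb$. Hence $dh$ is congruent to $0$ or $\pm z_0$, and so $d=0$. Thus $W$ is spanned by constant vectors and is stable under $G_\cA=\GL_n(\C)$, which gives $W=K^n$.

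The sum of the minimal non-zero invariant subspaces of $K^n$ is stable under the translations by $\Lambda$. By what precedes, it equals $K^n$. By (G3), $G$ is completely reducible. Hence so is $G^\circ$, which is therefore reductive.

By Lemma~\ref{reg}(i), every $T\in E_s$ is entire, hence constant. It satisfies $T\cA(z)=s\cA(z)T$ for all non-singular $z$. It therefore commutes with the derived group of $G_\cA$, which is $\SL_n(\C)$, and so it is scalar. By Lemma~\ref{exT}, $G^\circ$ commutes only with scalars, so it is irreducible. Finally, Lemma~\ref{cochar} at $x=0$ provides a one-parameter subgroup with weights $-2,0,\dots,0$. Lemma~\ref{group}(i) gives $G=\GL_n(\C)$.
\end{proof}

\end{document}
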